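# Exact Chern transitions of Weaire-Thorpe models from resistor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological transitions in amorphous solids are usually located numerically, or with indicators whose accuracy is known only from numerics. Here we determine a family of them exactly. We consider Weaire-Thorpe models on arbitrary two-dimensional lattices of fixed coordination with periodic boundary conditions. Under an explicit condition on the hoppings, we prove that the energy of the uniform state borders a spectral gap, and we obtain its filling and integer Chern number. For threefold coordination the condition holds generically, and the lattice enters through one number, the sheet conductance $\sigma$ of a network of unit resistors. The symmetry indicator of Marsal, Varjas and Grushin corresponds to $\sigma=\sqrt3$, which occurs only if all rings are hexagons. On every other lattice it fails on an open set of parameters. For Poisson-Voronoi lattices the transition converges to a nonrandom curve, with $\sqrt3<\sigma\le 15/2\pi$.

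## Introduction

Chern insulators do not require a periodic lattice, and amorphous examples are now well established [1–4]. Locating their transitions analytically is harder, because there are no momentum labels with which to follow a band inversion.

Marsal, Varjas and Grushin [5] addressed this problem by adding complex hoppings to the Weaire-Thorpe model [6], in which every site has the same coordination number $z$. They bounded the spectrum with a resolvent expansion and labeled the band edges by local rotation eigenvalues. In analogy with crystals [7], they proposed a formula for the Chern number modulo $z$, which they supported numerically but did not prove. The resolvent bounds cannot reach the topological phases: a gap that they certify stays open as the expanded term is scaled to zero, so it is trivial.

Later work used average symmetries [8] and scattering networks [9]. Syrota, Mesaros and Simon [10] found numerically that Stone-Wales defects move a transition of the same model at filling $1/6$, and explained the shift with an averaged T-matrix. Zhou and Bansil [11] proved a Chern rule for weakly gapped flat bands of the crystalline star lattice and its square analog. In continuum models, homogenization relates topology to effective-medium parameters [12,13]. To our knowledge, none of these works locates a transition exactly on a lattice of arbitrary connectivity.

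In this work we do so for the gap that borders the uniform state. At that energy the Schrödinger equation reduces to a problem about conserved currents. This gives a proof that the gap exists, the Chern number as an integer, and a lattice-dependent phase boundary that corrects the one of Ref. [5]. The result includes the threefold coordinated transition studied in detail there.

Several ingredients are classical. The role of noncontractible currents in band touchings was identified in Ref. [14]. We also use the bilinear relation for discrete one-forms [15], and the subtraction of an area term from an energy, known in the theory of composites as the translation method [16]. All proofs are given in the Supplementary Materials.

## Results

**Weaire-Thorpe models and resistor networks**

A lattice $G$ is a finite connected graph on the torus, with $z\ge3$ bonds at every site, whose faces (rings) are discs. It has $N_v$ sites, $N_e=zN_v/2$ bonds and $N_f=N_e-N_v$ rings. No symmetry is assumed. We repeat it periodically in the plane and label translations by $n\in\mathbb Z^2$, in a positively oriented basis.

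There is one orbital for each directed bond $a$, placed at its starting site. Let $(R\psi)(a)$ be the value of $\psi$ on the next orbital clockwise at the same site, and $(I\psi)(a)$ its value on the reversed bond. Let $P_m$ project onto $R=\omega^m$, where $\omega=e^{2\pi i/z}$. A Weaire-Thorpe Hamiltonian with equivalent orbitals is

$$H=\sum_{m=0}^{z-1}\lambda_mP_m+WI .\tag{1}$$

We take $W>0$, since the other sign is covered by considering $-H$. The uniform state has energy

$$E_0=\lambda_0+W$$

on every lattice.

We impose twisted boundary conditions $\psi(a+n)=e^{i\theta\cdot n}\psi(a)$. A gap is an interval free of eigenvalues for all $\theta$. The projector $P(\theta)$ onto the states below it has Chern number [17]

$$C=\frac{i}{2\pi}\int d^2\theta\;\mathrm{Tr}\,P[\partial_1P,\partial_2P].$$

Norms are sums over the orbitals of one period.

For a function $g$ on the rings of the repeated lattice, define

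$$\delta g(a)=g(\text{ring right of }a)-g(\text{ring left of }a).$$

We say that $g$ has periods $p\in\mathbb C^2$ if $g(f+n)=g(f)+p\cdot n$ for every ring $f$. Now place a unit resistor across each bond, joining the two rings that it separates. The conductance matrix $S$ and the sheet conductance $\sigma$ of this network are

$$p^\dagger Sp=\min_{g\text{ with periods }p}\ \sum_{\text{bonds}}|\delta g|^2,\qquad \sigma=\sqrt{\det S}.\tag{2}$$

The matrix $S$ is real, symmetric and positive. The number $\sigma$ does not depend on the positions of the sites.

**Exact gap and Chern number for any coordination**

Assume $\lambda_m\neq\lambda_0$ for $m=1,\dots,z-1$, and set

$$b_m=\frac{2W}{\lambda_m-\lambda_0}-1,\qquad c_m=\cot\frac{\pi m}{z}.$$

Our only further hypothesis is that there are a sign $s$ and a real number $t$ with

$$s\,(b_m-t\,c_m)>0\qquad\text{for }m=1,\dots,z-1.\tag{3}$$

This condition does not involve the lattice. The lattice enters through the $2\times2$ Hermitian matrix $M$ defined by

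$$p^\dagger Mp=\min_{g\text{ with periods }p}\ s\sum_{m\ne0}b_m\|P_m\delta g\|^2 .\tag{4}$$

Section A shows that this minimum exists.

**Theorem 1.** *Assume (3), and let $k$ be the number of $m$ with $\lambda_m<\lambda_0$. On any lattice with $\det M\neq0$, the energy $E_0$ is an edge of a gap at filling*

$$\nu=\frac{k+1}{z}+\frac{(1+s)(z-2)}{4z}.\tag{5}$$

*The gap lies below $E_0$ if $s\det M>0$, and above it if $s\det M<0$. Its Chern number is*

$$C=\begin{cases}0,&\det M>0,\\ \operatorname{sgn}t,&\det M<0.\end{cases}\tag{6}$$

*If $\det M=0$, the bands on the two sides of this filling touch.*

An important case is $b_m=\kappa+t\,c_m$ with $\kappa\ne0$. Then (3) holds with $s=\operatorname{sgn}\kappa$, and Section A gives

$$\det M=4(\kappa^2\sigma^2-t^2).\tag{7}$$

The transition is therefore at $|t|=\sigma|\kappa|$.

**Threefold and fourfold coordinated Chern insulators**

For $z=3$ the model of Ref. [5] has $\lambda_m=2V\cos(\phi+2\pi m/3)$, and we take $V>0$. There are only two numbers $b_m$, so they can always be written as $\kappa+tc_m$. With $u=W/V$ and $d=1-4\cos^2\phi$,

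$$\kappa=\frac{2u\cos\phi}{d}-1,\qquad t=-\frac{2u\sin\phi}{d}.$$

Theorem 1 thus applies whenever $d\ne0$ and $\kappa\neq0$. On every threefold coordinated lattice,

$$C=\begin{cases}-\operatorname{sgn}(d\sin\phi),&2u|\sin\phi|>\sigma\,|d-2u\cos\phi|,\\[2pt] 0,&2u|\sin\phi|<\sigma\,|d-2u\cos\phi|.\end{cases}\tag{8}$$

For $|\phi|<\pi/3$ the energy $E_0$ is the top of the spectrum. Elsewhere the filling is as follows.

| Range of the phase | $\kappa<0$ | $\kappa>0$ |
|---|---|---|
| $\pi/3<\lvert\phi\rvert<2\pi/3$ | $2/3$ | $5/6$ |
| $2\pi/3<\lvert\phi\rvert\le\pi$ | $1/3$ | $1/2$ |

Reference [5] focuses on filling $2/3$. In the region

$$\pi/3<\phi<2\pi/3,\qquad 2u\cos\phi<d,\tag{9}$$

the Chern number at this filling changes from $0$ to $-1$ as $u$ increases through

$$u_c(\sigma)=\frac{\sigma\,(1-4\cos^2\phi)}{2(\sin\phi+\sigma\cos\phi)} .\tag{10}$$

If the denominator is not positive, then $C=0$ for all $u$. At $\phi=\pi/2$ the transition is simply at $W/V=\sigma/2$.

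For $z=4$, take hoppings $Ve^{i\phi}$ around a site and $V$ across it, so that $\lambda_m=2V\cos(\phi+\pi m/2)+(-1)^mV$. Condition (3) becomes $(b_1+b_3)b_2>0$. At $\phi=2\pi/3$, the value used in Ref. [5], one finds $b_m=\kappa+tc_m$ with $\kappa=u-1$ and $t=-\sqrt3u$. For $u<1$ the gap is at half filling, and $C$ changes from $0$ to $-1$ at

$$u=\frac{\sigma}{\sigma+\sqrt3}.$$

**Validity of symmetry indicators**

The indicator of Ref. [5] adds the labels $m$ of the filled levels among $\lambda_m\pm W$. In the region (9) it changes from $0$ to $-1$ when $\lambda_0+W$ crosses $\lambda_{2}-W$. This happens at

$$u=\tfrac{\sqrt3}{2}(\sin\phi-\sqrt3\cos\phi)=u_c(\sqrt3).$$

The fourfold crossing of $\lambda_0+W$ with $\lambda_3-W$ likewise corresponds to $\sigma=1$. Section C proves that these are extreme values.

**Proposition 1.** *Every lattice has $\sigma\ge\tan(\pi/z)$. For $z=3$ equality holds if and only if all rings are hexagons, and for $z=4$ if and only if all rings are quadrilaterals. For $z=3$ there are lattices with arbitrarily large $\sigma$.*

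Since $u_c$ increases with $\sigma$, a single non-hexagonal ring implies an open region $u_c(\sqrt3)<u<u_c(\sigma)$ in which the indicator gives $-1$ modulo $3$ while $C=0$. In the rest of (9), off the critical curve, the indicator is correct.

No other formula in the hoppings and the filling can replace it. Whenever $|t|>\sqrt3|\kappa|>0$, the honeycomb has $C\neq0$, while a lattice with large $\sigma$ has $C=0$ at the same filling.

The indicator fails because the second state of its band inversion, with $R=\omega^{2}$ and $I=-1$, exists only if every ring size is a multiple of six (Section C). On other lattices its role is taken by the current that minimizes (2).

**Poisson-Voronoi lattices**

The threefold coordinated lattices of Ref. [5] are Voronoi graphs of random points. Section D shows that for these the correction survives at large size.

**Theorem 2.** *Let $G_L$ be the Voronoi lattice of a Poisson process of unit intensity on a square torus of side $L$. As $L\to\infty$, $\sigma(G_L)$ converges in probability to a constant $\sigma_{\rm P}$, and*

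$$\sqrt3<\sigma_{\rm P}\le\frac{15}{2\pi}.$$

Away from the limiting critical curve, the Chern number is therefore given by (8) with $\sigma=\sigma_{\rm P}$, with probability tending to one. At $\phi=1.3$ the transition satisfies $0.433<u_c<0.532$. In particular, the example $\phi=1.3$, $W/V=0.66$ of Ref. [5] has $C=-1$ with probability tending to one.

## Discussion

We have shown that a Chern transition of the Weaire-Thorpe models is fixed by a classical conductance. The local environment determines the band edge $E_0$ and the filling. The position of the transition also depends on the connectivity of the whole lattice, and for $z=3$ it does so only through $\sigma$. Finding $\sigma$ requires solving Kirchhoff's equations for two applied voltages, after which (8) holds for all hoppings.

The results have two limits. First, they concern the gap that borders $E_0$, and its gauge copies described in Section C. They do not determine the $2/3$ phase diagram outside (9) and its mirror image, or the transition studied in Ref. [10].

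Second, the gap is proved for each finite sample and all twists, and its width may shrink as the sample grows. Theorem 2 describes the limit of the Chern numbers of these samples. We do not prove a mobility gap for the infinite Poisson-Voronoi lattice. Doing so would turn (10) into the exact position of a plateau transition in an infinite amorphous system.

## Supplementary Materials

### A. Currents and the area identity

Let $\mathcal E_\theta$ be the space of orbital functions with twist $\theta$ and $I\xi=-\xi$. Let $\mathcal F_\theta$ be the space of ring functions with twist $\theta$. Choosing one representative of each bond and ring shows that these are trivial bundles over the torus of twists, of ranks $N_e$ and $N_f$.

A *current* is a $\xi\in\mathcal E_\theta$ with $P_0\xi=0$, which is Kirchhoff's law at every site. Define

$$\Omega(\xi)=\sum_{m\neq0}c_m\|P_m\xi\|^2 .$$

**Lemma 1.**

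*(i) For $\theta\neq0$, the map $\delta$ is an isomorphism from $\mathcal F_\theta$ onto the currents, and $\Omega$ vanishes on them.*

*(ii) For $\theta=0$, the currents are the $\delta g$ with $g$ having some periods $p$. They form a space of dimension $N_f+1$, and*

$$\Omega(\delta g)=-4\,\mathrm{Im}(\bar p_1p_2).\tag{A1}$$

*Proof.* The plane is simply connected, so Kirchhoff's law is equivalent to $\xi=\delta g$, with $g$ unique up to a constant. The function $g(f+n)-e^{i\theta\cdot n}g(f)$ is annihilated by $\delta$, so it is a constant $\alpha_n$.

For $\theta=0$, $\alpha_n$ is additive and equals $p\cdot n$. The dimension is then $(N_f-1)+2$.

For $\theta\ne0$, commutation of translations gives $\alpha_n(1-e^{i\theta\cdot n'})=\alpha_{n'}(1-e^{i\theta\cdot n})$. Hence $\alpha_n=\alpha(1-e^{i\theta\cdot n})$ for a constant $\alpha$, and $g-\alpha\in\mathcal F_\theta$. Nonzero constants do not lie in $\mathcal F_\theta$, so $\delta$ is injective.

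At one site, number the orbitals clockwise and let $g_j$ be the value on the ring between orbitals $j$ and $j+1$. Then $\xi_j=g_j-g_{j-1}$, which multiplies Fourier mode $m$ of $g$ by $1-\omega^{-m}$. Since $c_m|1-\omega^{-m}|^2=2\sin(2\pi m/z)$, the site contributes

$$2\,\mathrm{Im}\sum_j\bar g_jg_{j+1}\tag{A2}$$

to $\Omega$. For $g\in\mathcal F_\theta$ each term is periodic, and the terms from the two ends of a bond cancel. This proves (i).

Expression (A2) is also four times the signed area of the polygon $g_0,\dots,g_{z-1}$ in $\mathbb C$. For (ii), extend $g$ to a piecewise smooth map from the plane to $\mathbb C$, with the same periods and linear along the edges of the dual graph. By Stokes' theorem and the clockwise ordering, $\Omega$ is $-4$ times the integral of the Jacobian over one period. Adding a periodic function does not change this integral. It therefore equals its value for the map $x\mapsto p\cdot x$ on the unit square, which is $\mathrm{Im}(\bar p_1p_2)$. ∎

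For $g$ with periods $p$, the quantity minimized in (4) is now

$$\sum_{m\neq0}s(b_m-tc_m)\|P_m\delta g\|^2-4st\,\mathrm{Im}(\bar p_1p_2).\tag{A3}$$

By (3) the first term is positive definite on currents, and the second depends only on $p$. So the minimum exists and is a Hermitian form in $p$. It is positive for real $p\ne0$, so $M$ has at least one positive eigenvalue. If $t=0$, then $M>0$.

If $b_m=\kappa+tc_m$, the first term is $|\kappa|\,\|\delta g\|^2=2|\kappa|\sum_{\rm bonds}|\delta g|^2$. Hence

$$M=2|\kappa|S+2st\begin{pmatrix}0&i\\-i&0\end{pmatrix},$$

which gives (7).

### B. Spectral gap and Chern number for $z$-fold coordination

For an invertible Hermitian family $A(\theta)$, write $\mathrm{pos}\,A$ and $\mathrm{neg}\,A$ for its positive and negative spectral bundles. Their isomorphism classes are unchanged by a continuous congruence, because any maximal negative subspace projects isomorphically onto $\mathrm{neg}\,A$, and likewise for positive subspaces.

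We also use Finsler's lemma. If a Hermitian form $B$ is positive definite on the kernel of a form $B'\ge0$, then $B+\gamma B'>0$ for all large $\gamma$.

**Reduction to the bonds.** Take $E\ne E_0$ close to $E_0$. Let $J$ be the inclusion of $\mathcal E_\theta$ in the orbital space, so that $I=1-2JJ^\dagger$. Then

$$H-E=D-2WJJ^\dagger,\qquad D=\sum_m(\lambda_m+W-E)P_m ,$$

and $D$ is invertible. Eliminate either diagonal block of

$$\begin{pmatrix}D&J\\J^\dagger&1/2W\end{pmatrix}.$$

This shows that $(H-E)\oplus(1/2W)$ is congruent to $D\oplus(-\Lambda/2W)$, where

$$\Lambda=\sum_{m=0}^{z-1}b_m(E)\,J^\dagger P_mJ,\qquad b_m(E)=\frac{2W}{\lambda_m+W-E}-1 .$$

So $E$ lies in a gap exactly when $\Lambda$ is invertible for all $\theta$. In that case

$$\mathrm{neg}(H-E)\cong\mathrm{neg}\,D\oplus\mathrm{pos}\,\Lambda .\tag{B1}$$

The bundle $\mathrm{neg}\,D$ is trivial, since $D$ acts within sites. Its rank is $kN_v$ for $E<E_0$ and $(k+1)N_v$ for $E>E_0$.

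Put

$$A=s\Lambda=B_E+\gamma\,J^\dagger P_0J,\qquad \gamma=s\,b_0(E),$$

where $B_E$ collects the terms with $m\neq0$. As $E\to E_0$, the form $B_E$ converges to $B_{E_0}$, which has coefficients $sb_m$. Meanwhile $\gamma$ diverges with the sign of $s(E_0-E)$.

Condition (3) persists for $b_m(E)$ when $E$ is close to $E_0$. Hence, for every $\theta$,

$$\langle\xi,A\xi\rangle=\langle\xi,B_E\xi\rangle>st\,\Omega(\xi)\qquad\text{for all currents }\xi\ne0 .\tag{B2}$$

**The case $\det M>0$.** Here $M>0$. The form $B_{E_0}$ is then positive on currents at every twist. This follows from (B2) and Lemma 1 when $\theta\neq0$ or $p=0$, and from (4) when $\theta=0$ and $p\neq0$.

At each twist, Finsler's lemma gives a $\gamma$ for which $B_{E_0}+\gamma J^\dagger P_0J>0$. Positivity survives small changes of $\theta$ and $E$, and any increase of $\gamma$. By compactness, $A>0$ for all $\theta$ once $s(E_0-E)$ is positive and small enough.

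Thus $\mathrm{pos}\,\Lambda$ is all of $\mathcal E$ if $s=1$, and is zero if $s=-1$. In both cases $C=0$. By (B1), the number of filled states is $kN_v+N_e=(k+1)N_v+N_f$ for $s=1$, and $(k+1)N_v$ for $s=-1$. Dividing by $zN_v$ gives (5).

**The gap for $\det M<0$.** Now take $s(E-E_0)$ positive and small, so that $\gamma$ is large and negative. We show that $A$ has $N_f$ positive and $N_v$ negative eigenvalues at every twist.

For $\theta\ne0$, $A$ is positive on $\delta\mathcal F_\theta$ by (B2). For $\theta=0$, it is positive on the currents with $p_2=0$, because $\Omega$ vanishes on them. Both spaces have dimension $N_f$.

For the negative eigenvalues, fix a twist $\theta_0$ and consider the orthogonal complement of the currents in $\mathcal E_{\theta_0}$.

- If $\theta_0\neq0$, it has dimension $N_v$, and $P_0$ is positive definite on it.
- If $\theta_0=0$, it has dimension $N_v-1$. Adjoin a current on which $B_{E_0}$ is negative, which exists because $\det M<0$. On the resulting space, the kernel of $P_0$ is spanned by this current.

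In both cases Finsler's lemma makes $B_{E_0}+\gamma J^\dagger P_0J$ negative on a space of dimension $N_v$, for sufficiently negative $\gamma$. Compactness again makes the choice uniform in $\theta$ and in $E$ near $E_0$.

Since $N_f+N_v=N_e$, the form $A$ is invertible and $E$ lies in a gap. By (B1), the number of filled states is again $(k+1)N_v+N_f$ for $s=1$, and $kN_v+N_v$ for $s=-1$. In both cases of the theorem, $E_0$ is an edge of the gap because it is an eigenvalue at $\theta=0$.

**The Chern number for $\det M<0$.** Let $\Pi(\theta)$ be the projector onto $\mathrm{pos}\,A$. Consider the map between bundles of rank $N_f$

$$T_\theta=\Pi(\theta)\,\delta:\ \mathcal F_\theta\to\mathrm{pos}\,A(\theta).$$

If $T_\theta g=0$, then $\delta g\in\mathrm{neg}\,A$. But $\Omega(\delta g)=0$, so (B2) forces $\delta g=0$. Hence $T_\theta$ is invertible for $\theta\ne0$, and the kernel of $T_0$ consists of the constants.

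Because $\mathcal F$ is trivial, $\det T_\theta$ is a section of the determinant line bundle of $\mathrm{pos}\,A$ that vanishes only at $\theta=0$. The Chern number of $\mathrm{pos}\,A$ is the winding number of this section around $\theta=0$.

Assign to each ring a point $x(f)\in\mathbb R^2$ with $x(f+n)=x(f)+n$. Near $\theta=0$, choose a smooth basis of $\mathcal F_\theta$ whose first vector is $e^{i\theta\cdot x}$. On a fixed period,

$$\delta e^{i\theta\cdot x}=i\,\delta(\theta\cdot x)+O(|\theta|^2).$$

Let $y$ span the orthogonal complement of the range of $T_0$ in $\mathrm{pos}\,A(0)$. Expanding the determinant in its first column gives

$$\det T_\theta=K\,\ell(\theta)+O(|\theta|^2),\qquad \ell(p)=\langle y,\delta(p\cdot x)\rangle,$$

where $K\ne0$ and $\ell$ is complex linear on $\mathbb C^2$.

Suppose that $\ell(p)=0$ with $p\neq0$. Then $\Pi(0)\delta(p\cdot x)$ lies in the range of $T_0$. So there is a periodic $g$ such that $\xi=\delta(p\cdot x+g)$ lies in $\mathrm{neg}\,A(0)$. This current is nonzero because its periods are nonzero. By (B2) and (A1),

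$$st\,\mathrm{Im}(\bar p_1p_2)>0 .$$

In particular $\ell$ does not vanish at any real $p\neq0$. Its kernel is therefore a line, spanned by $(1,\tau)$ with $\operatorname{sgn}\mathrm{Im}\,\tau=\operatorname{sgn}(st)$. So $\ell(\theta)$ is a nonzero multiple of $\theta_2-\tau\theta_1$, whose winding number is $\operatorname{sgn}\mathrm{Im}\,\tau$.

Thus $\mathrm{pos}\,A$ has Chern number $\operatorname{sgn}(st)$. Since $\mathcal E$ is trivial, $\mathrm{neg}\,A$ has the opposite one. The bundle $\mathrm{pos}\,\Lambda$ is $\mathrm{pos}\,A$ for $s=1$ and $\mathrm{neg}\,A$ for $s=-1$. In both cases (B1) gives $C=\operatorname{sgn}t$.

**The case $\det M=0$.** Change the $\lambda_m$ with $m\ne0$ slightly, so that $b_m\to b_m\pm s\epsilon$. This preserves (3), $k$ and $s$, and it strictly raises or lowers $M$. Both signs of $\det M$, and so two different Chern numbers at the filling (5), occur arbitrarily close to the given Hamiltonian. This would be impossible if the two adjacent bands were separated at every twist. Theorem 1 follows. ∎

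### C. Symmetry labels and bounds on the conductance

**States with pure labels.** *A nonzero function with $R\chi=\omega^r\chi$ and $I\chi=\varepsilon\chi$, where $\varepsilon=\pm1$, exists on the repeated lattice if and only if*

$$(\varepsilon\omega^r)^{l}=1\quad\text{for every ring size }l.\tag{C1}$$

The two equations transport $\chi$ between neighboring orbitals, so $|\chi|$ is constant. Transport around a site is trivial. Transport around a ring multiplies $\chi$ by $(\varepsilon\omega^r)^{\pm l}$. These loops generate all loops in the plane, which proves the claim.

The function $\chi$ is unique up to a factor, so it has a definite twist. Multiplication by $\chi$ shifts $\theta$ and replaces $(\lambda_m,W)$ by $(\lambda_{m+r},\varepsilon W)$. Theorem 1 therefore has a gauge copy at $\lambda_r+\varepsilon W$ whenever (C1) holds. This includes $\lambda_{z/2}-W$ on every lattice with even $z$, and $\lambda_0-W$ on lattices with only even rings.

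**Proof of Proposition 1.** For a current $\xi$,

$$c_1\|\xi\|^2-\Omega(\xi)=\sum_{m\ne0}(c_1-c_m)\|P_m\xi\|^2\ge0,\tag{C2}$$

with equality only if $R\xi=\omega\xi$. Minimizing at fixed periods shows that the form $2c_1\,p^\dagger Sp+4\,\mathrm{Im}(\bar p_1p_2)$ is nonnegative. Its determinant is $4(c_1^2\sigma^2-1)$, so $\sigma\ge\tan(\pi/z)$.

Equality means that some nonzero periodic current has $R\xi=\omega\xi$. By (C1), every ring size is then a multiple of the order of $-\omega$, which is $6$ for $z=3$ and $4$ for $z=4$. By Euler's formula these numbers are also the mean ring sizes, so all rings have exactly that size. Conversely, on the honeycomb and square lattices, the complex coordinate of the ring centers in the regular embedding, or its conjugate, gives such a current.

For $z=3$, replace every site by three sites forming a triangular ring. The resistor network gains a three-pointed star inside each of its triangles. The star-triangle transformation turns each star into an extra conductance $1/3$ on the three sides. Every side borders two triangles, so $\sigma$ is multiplied by $5/3$. Iterating makes $\sigma$ arbitrarily large. ∎

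**A direct check.** On the square-octagon lattice, linear functions minimize (2) by symmetry and give $\sigma=2$. At $\phi=\pi/2$, Eq. (10) then predicts a transition at $W=V$, whereas the indicator predicts $W=\sqrt3V/2$.

At $\theta=0$, in the sectors where the fourfold lattice rotation has eigenvalue $\pm i$, the matrix $H-E_0$ is

$$\begin{pmatrix}-2W&iV&-iV\\-iV&-W&i(V\pm W)\\ iV&-i(V\pm W)&-W\end{pmatrix}.$$

Its determinant is $4WV(V\pm W)$, so a level crosses $E_0$ at $W=V$, as predicted.

### D. Thermodynamic limit of Poisson-Voronoi lattices

Homogenization on the infinite Poisson-Delaunay graph is known [18–20]. We need the version for periodic samples, which we prove by the usual corrector method.

Take a Poisson process in the plane, and build $G_L$ by repeating its points in $[0,L)^2$. With probability tending to one, neither configuration has an empty disc of radius $\log L$ centered in this square. On that event, $G_L$ is almost surely threefold coordinated and its cells have diameter $O(\log L)$. It agrees with the infinite Voronoi lattice outside a boundary strip of width $O(\log L)$, and so do their duals. We work on this event, and all $o(\cdot)$ estimates for random quantities hold in probability.

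A *stationary form* is a measurable, translation-covariant assignment of real numbers $\xi_e$ to the directed bonds of the infinite lattice, odd under reversal, with finite energy density

$$\mathfrak e(\xi)=\mathbb E\sum_{e\text{ with midpoint in }[0,1)^2}\xi_e^2 .$$

These forms make up a Hilbert space. We identify each Voronoi bond with its dual Delaunay edge.

**Lemma 2.** *Let $\Gamma$ be the Voronoi or the Delaunay graph, and $\Gamma_L$ its periodic version. Let $\xi$ be a stationary form that is almost surely the gradient of a function $U$ on the vertices of $\Gamma$. There is a deterministic $q(\xi)\in\mathbb R^2$, linear and continuous in $\xi$, and there are functions $U_L$ on $\Gamma_L$ with periods $Lq(\xi)$, such that*

$$\sum_e(\nabla U_L-\xi)_e^2=o(L^2).$$

*The sum is over one period, with $\xi$ set to zero in the boundary strip.*

*Proof.* Let $v(y)$ be the vertex of $\Gamma$ nearest to $y$, and put $Y(y)=U(v(y))-U(v(0))$.

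For $|y|\le2$, the vertices $v(0)$ and $v(y)$ are joined by a path of $N$ edges that lies, together with the dual edges, in a disc of random radius $\rho$ about the origin. The Poisson bound on empty discs lets us take $\rho$ with a Gaussian tail and $N$ with finite moments. The Cauchy-Schwarz inequality gives

$$\mathbb E|Y(y)|\le\sum_{r\ge1}\big(\mathbb E[N1_{\rho>r-1}]\big)^{1/2}\big(\pi r^2\mathfrak e(\xi)\big)^{1/2}\le\mathrm{const}\cdot\mathfrak e(\xi)^{1/2}.$$

By stationarity $\mathbb EY(y)$ is additive in $y$. It is locally bounded, so it equals $q\cdot y$, with $q$ linear and continuous in $\xi$.

The mean ergodic theorem gives $Y(Ly)/L\to q\cdot y$ in $L^1$ for each $y$. Define the corrector $\eta(v)=U(v)-U(v(0))-q\cdot v$. Dominated convergence yields

$$\int_{[0,L]^2}\mathbb E|\eta(v(y))|\,dy=o(L^3).$$

Call a vertex *bad* if $|\eta(v)|>\epsilon_LL$. We can choose $\epsilon_L\to0$, with $\epsilon_L\ge1/L$, so slowly that the points $y$ of the square with $v(y)$ bad have expected area $o(L^2)$.

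Give each vertex the weight $\sum_{e\ni v}(\nabla\eta)_e^2$, which is stationary and has finite density. The bad vertices in the square have expected total weight $o(L^2)$. To see this, fix $K$. Consider the vertices of weight at most $K$ whose nearest-point cell has area at least $1/K$ and diameter at most $K$. The bad ones contribute at most $K^2$ times the bad area, plus a boundary term of order $L$. All remaining vertices have a weight density that tends to zero as $K\to\infty$.

Let $\tilde\eta$ be $\eta$ truncated to $[-\epsilon_LL,\epsilon_LL]$, and put $a_L=\sqrt{\epsilon_L}$. Let $\varphi$ be a cutoff with values in $[0,1]$ and Lipschitz constant $1/(a_LL)$. We take it to vanish within distance $a_LL$ of the boundary and to equal one beyond distance $2a_LL$. Define

$$U_L(v)=q\cdot v+\varphi(v)\tilde\eta(v),$$

with the last term extended periodically.

Outside the strip, $\nabla U_L-\xi=\nabla(\varphi\tilde\eta)-\nabla\eta$. This vanishes unless the edge touches a bad vertex or lies within $3a_LL$ of the boundary. Its absolute value is at most $2|\nabla\eta|_e+a_L|e|$, where $|e|$ is the edge length. Its sum of squares is therefore $o(L^2)$. In the strip $\nabla U_L=q\cdot e$, which contributes $O(L\log^3L)$. ∎

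**Convergence.** Let $x(f)$ be the Poisson point in ring $f$. Let $\mathcal K$ be the closure of the forms $\delta g$, where $g$ is a bounded stationary function on rings. For real $p$, let $h^p$ be the component of $\delta(p\cdot x)$ orthogonal to $\mathcal K$.

The form $h^p$ is a gradient on the Delaunay graph, because Kirchhoff's law passes to limits. It has $q(h^p)=p$, because $q(\delta(p\cdot x))=p$ and $q$ vanishes on $\mathcal K$.

It is also a gradient on the Voronoi graph. Indeed, let $g(f)$ be the sign of the circulation of $h^p$ around $f$. By stationarity, summation by parts turns the orthogonality of $h^p$ and $\delta g$ into the vanishing of the mean absolute circulation.

Apply Lemma 2 on both graphs. This gives a current $\alpha_L$ on $G_L$ with periods $Lp$, and a form $\beta_L$ with zero circulation around every ring. Both are within $o(L)$ of $h^p$ in norm.

The minimizer in (2) with periods $Lp$ is $\alpha_L$ minus its projection onto $\delta\mathcal F_0$. Since $\beta_L\perp\delta\mathcal F_0$, this projection has norm at most $\|\alpha_L-\beta_L\|=o(L)$. The ergodic theorem now gives

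$$p^TS(G_L)\,p\to\mathfrak e(h^p).$$

By isotropy, $\mathfrak e(h^p)=\sigma_{\rm P}|p|^2$ for a constant $\sigma_{\rm P}$. Hence $S(G_L)$ converges to $\sigma_{\rm P}$ times the identity, and $\sigma(G_L)\to\sigma_{\rm P}$.

**Upper bound.** We use the following results of Miles [21]. The Delaunay graph has three edges per unit area. The circumradius $r$ of the typical triangle has $\mathbb Er^2=2/\pi$ and is independent of the angles. Each angle has density

$$\frac{4}{3\pi}\sin\vartheta\,[\sin\vartheta+(\pi-\vartheta)\cos\vartheta],\qquad 0<\vartheta<\pi.$$

Thus $\mathbb E\sin^2\vartheta=5/8$, and the mean squared edge length is $4\cdot\frac2\pi\cdot\frac58=5/\pi$. By isotropy,

$$\sigma_{\rm P}|p|^2\le\mathfrak e(\delta(p\cdot x))=3\cdot\frac12\cdot\frac5\pi\,|p|^2=\frac{15}{2\pi}|p|^2 .$$

**Strict lower bound.** Let $\zeta=h^{(1,0)}-ih^{(0,1)}$, and let $\alpha_L$ be the corresponding current with periods $L(1,-i)$. Then $\|\alpha_L\|^2=4\sigma_{\rm P}L^2+o(L^2)$, and $\Omega(\alpha_L)=4L^2$ by (A1). For $z=3$, Eq. (C2) gives

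$$2\|P_2\alpha_L\|^2=\|\alpha_L\|^2-\sqrt3\,\Omega(\alpha_L)=4(\sigma_{\rm P}-\sqrt3)L^2+o(L^2).$$

So $\sigma_{\rm P}\ge\sqrt3$. If equality held, $|P_2\zeta|^2$ would have zero density. Then $R\zeta=\omega\zeta$ and $I\zeta=-\zeta$ almost surely.

A Poisson-Voronoi lattice almost surely contains a triangular ring, which violates (C1). This would force $\zeta=0$, contradicting its energy density $2\sigma_{\rm P}>0$. Theorem 2 follows. ∎
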